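\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\bk}{bk}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}
\title{Height functions and the Affine Matrix-Ball Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Chmutov, Pylyavskyy and Yudovina proved that their Affine Matrix-Ball Construction is a bijection from the extended affine symmetric group to the triples made of two tabloids and a dominant weight, and that the fibers of the backward map are Weyl group orbits. We give a short, self-contained proof of this theorem. Each step of the construction is encoded by a height function on $\Z^2$, and the height function of a backward step is the largest solution of a system of inequalities. The Weyl symmetry holds because the change made by two backward steps depends only on the sum of their height functions.
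\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cells in type $A$}
The Kazhdan--Lusztig cells \cite{KL} of the symmetric group are described by the Robinson--Schensted correspondence. One way to compute this correspondence is by Viennot's shadow lines \cite{Vi}, which Fulton \cite{Fu} generalized under the name Matrix-Ball Construction.

\subsection{Affine type $A$}
Shi \cite{Shi} described the cells of the affine symmetric group by an algorithm that produces tabloids, and Honeywill \cite{Ho} obtained a bijection by adding a weight. Chmutov, Pylyavskyy and Yudovina \cite{CPY} then introduced the \emph{Affine Matrix-Ball Construction} (AMBC). It consists of a forward map $\Phi:w\mapsto(P,Q,\rho)$ and a backward map $\Psi$, which accepts any weight $\rho$. Their main theorem says that $\Psi\Phi$ is the identity and that $\Phi\Psi$ replaces a weight by its dominant representative.

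Kwon and Lee \cite{KwL} extended AMBC to periodic matrices, building on the results of \cite{CPY}. Other affine correspondences are due to Imamura, Mucciconi and Sasamoto \cite{IMS} and to Huang and Zhang \cite{HZ}. The latter authors obtain a simpler analysis by passing to a different, dual, bijection. Here we keep the maps $\Phi$ and $\Psi$ and simplify the proof.

\subsection{Goals}
We prove Theorem \ref{thm:main}, which comprises Theorems 5.1, 5.11, 5.12, 6.3 and Corollary 6.4 of \cite{CPY}. No result from the literature is assumed; in particular, we prove that both maps are well defined. The comparison of $P$ with Shi's tabloid and with row insertion \cite[\S12]{CPY} is a separate result, which we neither use nor reprove.

\subsubsection*{Goal A} \emph{Describe a backward step by one formula.}

We show that its height function is $\min(A,B)$, where $A$ depends only on the rows of the stream being added and $B$ only on its columns. Changing the weight adds a constant to $B$. Height functions are the analog of the first-row lengths in Fomin's growth diagrams \cite{Fo}. On the balls themselves, the formula and its extremal meaning appear in \cite[\S13.1, \S16.2]{CPY}. We use them on the whole plane.

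\subsubsection*{Goal B} \emph{Decide when a forward and a backward step undo each other.}

Both directions follow from one equivalence, Lemma \ref{lem:dual}. It condenses the arguments about terminating balls and walks in \cite[\S14]{CPY}, and it resembles the duality of geodesics in last-passage percolation (see \cite{Se}). We need neither the structure theory of proper numberings nor the theory of rivers.

\subsubsection*{Goal C} \emph{Prove the Weyl symmetry directly.}

This is the main simplification. The proof in \cite[\S16]{CPY} changes the weight one unit at a time and determines, by a long case analysis, which channel moves. We treat an arbitrary change at once, by proving an identity $h+g=h'+g'$ between height functions. The extremal property gives one inequality, and transposition gives the other. One ingredient, Lemma \ref{lem:cross}, is the standard path-crossing argument of last-passage percolation.

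\subsection{Paper parts}
Part 1 recalls the constructions of \cite{CPY} and states the results. Part 2 proves them.

\subsection{Notational preliminaries}
Fix $n\geq1$ and put $\tau=(n,n)$. A \emph{cell} is a point $x=(\row x,\col x)$ of $\Z^2$. Row numbers grow southward and column numbers grow eastward. Compass directions are weak unless we say ``strictly.'' The neighbors of $x$ to the north, west and northwest are $x^N$, $x^W$ and $x^{NW}$. We write $x\leq y$ if $x$ is northwest of $y$, and $x\prec y$ if $x\leq y^{NW}$. A \emph{chain} is a sequence that increases for $\prec$. \emph{Transposition} exchanges the two coordinates.

A \emph{partial permutation} is a $\tau$-invariant set of cells, called \emph{balls}, with at most one in each row and each column. Those that meet every row and column form the extended affine symmetric group $\widetilde W$: the window $[w_1,\dots,w_n]$ stands for the cells $(i,w_i)$ and their translates. Translates are always by multiples of $\tau$. Two partial permutations are \emph{independent} if no row or column meets both.

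\part{Statements.}

\section{Affine Matrix-Ball Construction}

\subsection{Streams and channels}
A \emph{stream} is a nonempty partial permutation that is a chain. Its \emph{flow} is its number of translation classes. To \emph{number} a stream $S$ of flow $m$ is to list it as $\dots\prec S_0\prec S_1\prec\cdots$, so that $S_{i+m}=S_i+\tau$.

Let $I,J\subseteq\Z/n\Z$ be nonempty and of the same size. List the integers with residues in $I$ and in $J$ as increasing sequences $(a_t)$ and $(c_t)$, with $a_1$ and $c_1$ the least positive terms. The streams occupying exactly these rows and columns are
\[\st_r(I,J)=\{(a_t,c_{t+r}):t\in\Z\},\qquad r\in\Z.\]

The \emph{width} of a partial permutation $w$ is the largest flow of a stream contained in it, or $0$ if $w=\varnothing$. The streams of this flow in $w$ are its \emph{channels}. A channel $C$ is the \emph{southwest channel} if, for every channel $C'$, each ball of $C$ is southwest of some ball of $C'$. The \emph{northeast channel} is defined by transposition. The \emph{channel numbering} of $w$ given by a numbered channel $C$ is
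\[d^C(b)=\max\{i+l:\ C_i=b_0\prec b_1\prec\dots\prec b_l=b\text{ is a chain in }w\}.\]
Renumbering $C$ adds a constant to $d^C$.

\subsection{Zig-zags}
A \emph{zig-zag} consists of rows $a_1>\dots>a_q$ and columns $c_1<\dots<c_q$, with $q\geq1$. Its \emph{inner corners} are the cells $(a_t,c_t)$, its \emph{outer corners} are the cells $(a_t,c_{t+1})$ for $t<q$, and its \emph{back corner} is $(a_q,c_1)$. Inner and outer corners alternate along a staircase running from southwest to northeast. A zig-zag is determined by its inner corners, and also by its back and outer corners.

Given a channel $C$ of $w$, form for each $i$ the zig-zag whose inner corners are the balls with $d^C=i$. Let $\fw_C(w)$ be the set of all their outer corners and $\st_C(w)$ the set of their back corners. We omit the subscript when $C$ is the southwest channel.

\subsection{The map}
Let $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell)$ be a partition of $n$. A \emph{tabloid} of shape $\lambda$ is an ordered set partition of $\Z/n\Z$ into parts of sizes $\lambda_1,\dots,\lambda_\ell$. Let $\Omega$ be the set of triples $(P,Q,\rho)$, where $P,Q$ are tabloids of a common shape $\lambda$ and $\rho\in\Z^\ell$. We identify such a triple with the list of streams
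\[S^i=\st_{\rho_i}(Q_i,P_i),\qquad 1\leq i\leq\ell.\]
Thus $\Omega$ is the set of lists of pairwise independent streams whose flows weakly decrease and sum to $n$. The map $\Phi$ is computed as follows.
\begin{itemize}
\item Input: $w\in\widetilde W$.
\item While $w\neq\varnothing$, record $\st(w)$ and replace $w$ by $\fw(w)$.
\item Output: the list of recorded streams.
\end{itemize}

\begin{prop}\label{prop:Phi}
Every nonempty partial permutation has a unique southwest channel. Channel numberings and their zig-zags are well defined, and $\Phi$ maps $\widetilde W$ to $\Omega$.
\end{prop}
This is proved in Sections \ref{sec:channels} and \ref{sec:systems}.

\section{Backward algorithm}

\subsection{Backward numberings}
For a numbered stream $S$ and a cell $x$, put
\[\alpha_S(x)=\max\{i:\row S_i\leq\row x\},\qquad \beta_S(x)=\max\{i:\col S_i\leq\col x\}.\]
The stream $S$ is \emph{compatible} with a partial permutation $u$ if the two are independent and the flow of $S$ is at least the width of $u$. The \emph{backward numbering} $d:u\to\Z$ is then computed as follows.
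\begin{itemize}
\item Start with $d=\min(\alpha_S,\beta_S)$.
\item While there are balls $b\prec b'$ with $d(b)\geq d(b')$:
\begin{itemize}
\item choose a ball $b$ whose value is shared by some ball $b'\succ b$ but by no ball $b''\prec b$;
\item subtract $1$ from $d$ at $b$ and all its translates.
\end{itemize}
\end{itemize}

\subsection{The map}
For each $i$, form the zig-zag with back corner $S_i$ whose outer corners are the balls of $u$ with backward number $i$. Let $\bk_S(u)$ be the set of all inner corners of these zig-zags. It does not depend on how $S$ is numbered. Define
\[\Psi(S^1,\dots,S^\ell)=\bk_{S^1}(\bk_{S^2}(\cdots\bk_{S^\ell}(\varnothing)\cdots)).\]

\begin{prop}\label{prop:Psi}
The numbering algorithm terminates, its result is independent of the choices, and $\Psi$ is a well-defined map from $\Omega$ to $\widetilde W$.
\end{prop}
This is proved in Section \ref{sec:potentials}.

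\section{Bijectivity and Weyl group action}

\subsection{Concurrent streams}
For streams $S,T$ of the same flow, put
\[\theta(S,T)=\min(\beta_S-\beta_T)-\min(\alpha_S-\alpha_T).\]
The minima are over all cells and exist by periodicity. The result does not depend on the numberings. The \emph{shift} $S\sh k$ is the numbered stream with $S\sh k_i=(\row S_i,\col S_{i+k})$, so that $\st_r(I,J)\sh k=\st_{r+k}(I,J)$. Directly from the definitions,
\begin{equation}\label{eq:shift}
\alpha_{S\sh k}=\alpha_S,\qquad \beta_{S\sh k}=\beta_S-k,\qquad \theta(S\sh j,T\sh k)=\theta(S,T)+k-j.
\end{equation}

\begin{prop}\label{prop:conc}
Let $S,T$ be independent streams of the same flow. Then $\bk_S(T)$ is the disjoint union of its southwest channel $C$ and its northeast channel $C'$. The difference $d^C-d^{C'}$ is constant if and only if $\theta(S,T)=0$.
\end{prop}
This is proved in Section \ref{sec:conc}. When the difference is constant, $T$ is called \emph{concurrent} to $S$; in the language of \cite{CPY}, the two channels are at distance zero. An explicit description of concurrency, in terms of charge, was given earlier in \cite[Theorem 5.10]{CLP}.

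\subsection{Dominant weights}
Let $(P,Q,\rho)\in\Omega$ have shape $\lambda$. A \emph{block} is a maximal interval of indices on which $\lambda_i$ is constant. If $i$ is first in its block, put $s_i=0$. Otherwise put $s_i=s_{i-1}+r_i$, where $r_i$ is the integer for which $\st_{r_i}(Q_i,P_i)$ is concurrent to $\st_0(Q_{i-1},P_{i-1})$. By Proposition \ref{prop:conc} and \eqref{eq:shift}, there is exactly one such integer, and
\begin{equation}\label{eq:theta}
\theta(S^{i},S^{i+1})=(\rho-\mathbf s)_{i+1}-(\rho-\mathbf s)_i\qquad\text{if }\lambda_i=\lambda_{i+1},
\end{equation}
where $\mathbf s=(s_1,\dots,s_\ell)$.

\begin{defn}
The weight $\rho$ is \emph{dominant} if $\rho-\mathbf s$ weakly increases on each block. The triples with dominant weight form the set $\Omega_{dom}$. The \emph{dominant representative} $\rho'$ of $\rho$ is obtained by sorting $\rho-\mathbf s$ increasingly within each block and adding $\mathbf s$ back.
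\end{defn}

\begin{thm}[Chmutov--Pylyavskyy--Yudovina]\label{thm:main}
For all $w\in\widetilde W$ and $(P,Q,\rho)\in\Omega$,
\[\Psi(\Phi(w))=w\qquad\text{and}\qquad\Phi(\Psi(P,Q,\rho))=(P,Q,\rho').\]
The map $\Phi$ is a bijection from $\widetilde W$ onto $\Omega_{dom}$. Two triples have the same image under $\Psi$ if and only if they have the same tabloids and their vectors $\rho-\mathbf s$ differ by a permutation within blocks.
\end{thm}

In Section \ref{sec:end} we deduce the theorem from three statements about individual steps. The first two are proved in Section \ref{sec:inverse} and the third in Section \ref{sec:weyl}.

\begin{prop}\label{prop:I}
If $C$ is a channel of $w$, then $\bk_{\st_C(w)}(\fw_C(w))=w$.
\end{prop}

\begin{prop}\label{prop:II}
Let $S$ be a stream of flow $m$ compatible with $u$, and let $w=\bk_S(u)$. If $u$ has width $m$, assume that $\theta(S,\st(u))\geq0$. Then the zig-zags of the backward step are those of the southwest channel numbering of $w$. In particular, $\st(w)=S$ and $\fw(w)=u$.
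\end{prop}

\begin{prop}\label{prop:III}
Let $S,T$ be independent streams of the same flow, both compatible with $u$, such that $\theta(S,T)=0$. Then $\bk_{S\sh k}(\bk_T(u))=\bk_S(\bk_{T\sh k}(u))$ for all $k\geq0$.
\end{prop}

\begin{ex}
Let $n=3$, and let $S$, $T$, $u$ consist of the translates of $(1,1)$, $(2,2)$, $(3,6)$, respectively. Then $\bk_T(u)$ consists of the translates of $(2,6)$ and $(3,2)$, and $\bk_{T\sh2}(u)$ of those of $(2,9)$ and $(3,5)$. Applying $\bk_{S\sh2}$ to the first or $\bk_S$ to the second gives $[9,5,1]$. The two weights are $(2,0,1)$ and $(0,2,1)$, and the weight of $\Phi([9,5,1])$ is $(0,1,2)$.
\end{ex}

\part{Proofs.}

\section{Channels and numberings}\label{sec:channels}

Let $m\geq1$. An \emph{$m$-numbering} of $w$ is a function $d:w\to\Z$ such that $d(b+\tau)=d(b)+m$, and $d(b)<d(b')$ whenever $b\prec b'$. Each level set of $d$ is finite and is totally ordered from southwest to northeast. A chain is \emph{tight} if $d$ grows by exactly $1$ at each step. We call $d$ \emph{proper} if every ball is the end of a tight chain with one step.

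If $w$ has an $m$-numbering, then its width is at most $m$, and every stream of flow $m$ in $w$ is tight. Indeed, $d$ grows by $m$ over one period of a stream.

\begin{lemma}\label{lem:cycle}
If $w$ has width at most $m$ and $b_0\prec\dots\prec b_l=b_0+t\tau$ is a chain in $w$, then $l\leq tm$.
\end{lemma}
\begin{proof}
Take a counterexample with $t$ least; clearly $t\geq1$. Extend it by $b_{i+l}=b_i+t\tau$, and put $b'_i=b_{i+m}-\tau$. We never have $b'_i\prec b_i$, since the translates of $b_i,\dots,b_{i+m}$ would then form a stream of flow $m+1$. We never have $b_i\prec b'_{i+1}$, since then
\[b_i\prec b'_{i+1}\prec\dots\prec b'_{i+l-m}=b_i+(t-1)\tau\]
would be a smaller counterexample.

The sum of $b'_i-b_i$ over any $l$ consecutive indices is $(tm-l)\tau$, which has negative coordinates. So some $b'_i$ is strictly north of $b_i$. It must then be east of $b_i$. Hence $b'_{i+1}$ is strictly east of $b_i$, so it is north of $b_i$, and thus strictly north of $b_{i+1}$. By induction, $b'_j$ is east of $b_j$ for all $j\geq i$. This contradicts the sign of the sum.
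\end{proof}

\begin{lemma}\label{lem:channel}
Let $C$ be a numbered channel of $w$, of flow $m$.
\begin{enumerate}
\item $d^C$ is a proper $m$-numbering with $d^C(C_i)=i$. Each ball is the end of a tight chain from $C_i$, for all sufficiently small $i$.
\item For any $m$-numbering $e$ of $w$, the difference $e-d^C$ is constant on $C$ and attains its minimum there.
\end{enumerate}
\end{lemma}
\begin{proof}
A chain from $C_i$ to $C_j$ has at most $j-i$ steps: prolong it along $C$ to a translate of $C_i$ and apply Lemma \ref{lem:cycle}. Every ball $b$ satisfies $C_i\prec b\prec C_j$ for some $i,j$. Hence $d^C$ is finite and $d^C(C_j)=j$. It is clearly an $m$-numbering. A maximizing chain is tight and can be prolonged backward along $C$, which gives (1). For (2), note that $C$ is tight for both numberings, and that $e-d^C$ weakly increases along chains that are tight for $d^C$.
\end{proof}

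\begin{lemma}\label{lem:sw}
Let $d$ be an $m$-numbering of $w$, and let $X\subseteq w$ be a $\tau$-invariant set containing arbitrarily long tight chains. Then $X$ contains a doubly infinite tight chain. If $F_i$ is the southwesternmost ball numbered $i$ that lies on such a chain in $X$, then the $F_i$ form a stream of flow $m$.
\end{lemma}
\begin{proof}
A long tight chain contains two translates of one ball, and the piece between them can be repeated periodically. Clearly $F_{i+m}=F_i+\tau$. The successor of $F_i$ on its chain is northeast of $F_{i+1}$, so $F_i$ is strictly north of $F_{i+1}$. The predecessor of $F_{i+1}$ on its chain is northeast of $F_i$, so $F_i$ is strictly west of $F_{i+1}$.
\end{proof}

If $w$ has width $m$, we may take $X=w$ and any $m$-numbering $d$, for instance a channel numbering. Then $F$ is southwest of every channel on each level of $d$, so it is a southwest channel. There is only one, because no ball of a chain is southwest of another ball of that chain.

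\section{Height functions}

\subsection{Systems of zig-zags}\label{sec:systems}
The \emph{shadow} $U$ of a zig-zag is the set of cells southeast of some inner corner. In terms of the back corner $z$ and the outer corners,
\begin{equation}\label{eq:shadow}
U=\{x:\ z\leq x,\text{ and no outer corner $o$ satisfies }x\prec o\}.
\end{equation}

\begin{defn}
A \emph{system} of flow $m$ is a sequence of zig-zags $(Z_i)_{i\in\Z}$, no two sharing a row or column, such that $Z_{i+m}=Z_i+\tau$ and the shadows satisfy $U_{i+1}\subseteq U_i$. Its \emph{height function} is $h(x)=\max\{i:x\in U_i\}$.
\end{defn}

The nesting says that each inner corner of $Z_{i+1}$ is $\succ$ some inner corner of $Z_i$. The inner corners of a system form a partial permutation $w$, the outer corners a partial permutation $u$, and the back corners a numbered stream $S$. The last two are independent, and together they occupy the rows and columns of $w$. A \emph{vertical side} of $Z_i$ consists of an inner corner and the cells below it in its column, stopping just before the outer corner in that column if there is one. The height function has the following properties.
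\begin{itemize}
\item[(H1)] $h$ is weakly increasing for $\leq$, with $h(x+\tau)=h(x)+m$ and $h(x)\leq h(x^{NW})+1$.
\item[(H2)] If $x$ is an inner or outer corner of $Z_i$, then $h(x)=i$ and $h(x^{NW})=i-1$. For an inner corner, also $h(x^N)=i-1$.
\item[(H3)] $h(x)-h(x^W)$ is $1$ on vertical sides and $0$ elsewhere. On the vertical sides of $Z_i$ we have $h=i$.
\item[(H4)] $h(x)-h(x^N)-h(x^W)+h(x^{NW})=\mathbf 1_w(x)-\mathbf 1_u(x)$.
\end{itemize}
Indeed, $x\in U_{i+1}$ implies $x^{NW}\in U_i$. This gives (H1), and shows that $h(x)=i$ whenever $x\in U_i$ and $x^{NW}\notin U_i$. The rest is read off from a single shadow, using $h(x)-h(y)=\sum_i(\mathbf 1_{U_i}(x)-\mathbf 1_{U_i}(y))$.

By (H1) and (H2), $h$ restricts to an $m$-numbering of $u$ and to a proper $m$-numbering of $w$. With Lemma \ref{lem:sw}, this gives
\begin{equation}\label{eq:width}
\operatorname{width}(u)\leq m=\operatorname{width}(w).
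\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
Channels and their numberings were treated in Section \ref{sec:channels}. The level sets of a proper $m$-numbering of a nonempty $w$ are nonempty, and they are the inner corners of the zig-zags of a system. So a forward step divides the rows and columns of $w$ between $\st(w)$ and $\fw(w)$. By \eqref{eq:width}, the flows of the recorded streams weakly decrease.
\end{proof}

\subsection{Potentials and the backward step}\label{sec:potentials}
Let $S$ be a numbered stream of flow $m$ compatible with $u$. A \emph{potential} for $u$ is a weakly increasing function $p:\Z^2\to\Z$ with $p(x+\tau)=p(x)+m$ and $p(o^{NW})<p(o)$ for all $o\in u$. Its restriction to $u$ is an $m$-numbering. The \emph{functions $A,B$ of the pair $(S,u)$} are
\[A(x)=\min\,(\alpha_S(o_l)-l),\qquad B(x)=\min\,(\beta_S(o_l)-l),\]
where both minima run over the chains $x=o_0\prec o_1\prec\dots\prec o_l$ with $l\geq0$ and $o_1,\dots,o_l\in u$.

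These minima exist. If $o_{j'}=o_j+t\tau$ with $1\leq j<j'$, delete $o_{j+1},\dots,o_{j'}$ and translate the later balls by $-t\tau$. This lowers $\alpha_S$ and $\beta_S$ at the endpoint by $tm$, and it lowers $l$ by at most $tm$, by Lemma \ref{lem:cycle}. So chains with $l\leq n$ suffice, and
\begin{equation}\label{eq:bounds}
\alpha_S-n\leq A\leq\alpha_S,\qquad \beta_S-n\leq B\leq\beta_S.
\end{equation}

\begin{lemma}\label{lem:back}
\leavevmode
\begin{enumerate}
\item $A$ is the largest potential for $u$ that is at most $\alpha_S$. Its restriction to $u$ is the largest $m$-numbering that is at most $\alpha_S$. The same holds for $B$ and $\beta_S$.
\item The backward numbering is the restriction of $\min(A,B)$ to $u$.
\item The zig-zags of the backward step form a system with height function $\min(A,B)$. Hence this height function is the largest potential for $u$ that is at most $\min(\alpha_S,\beta_S)$.
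\end{enumerate}
\end{lemma}
\begin{proof}
(1) Moving $o_0$ northwest shows that $A$ is weakly increasing. Prepending $o^{NW}$ to a chain from $o\in u$ shows that $A(o^{NW})<A(o)$. So $A$ is a potential. A potential or $m$-numbering $p\leq\alpha_S$ satisfies $p(o_0)\leq p(o_l)-l\leq\alpha_S(o_l)-l$, so $p\leq A$.

(2) Let $p=\min(A,B)$, which is a potential. Throughout the algorithm $d$ is weakly increasing and has finite level sets, so a ball can be chosen as long as $d$ is not an $m$-numbering. The inequality $d\geq p$ is preserved, because a chosen ball $b$ has some $b'\succ b$ with $d(b)=d(b')\geq p(b')>p(b)$. So the algorithm stops at an $m$-numbering between $p$ and $\min(\alpha_S,\beta_S)$. By (1), it equals $p$ on $u$.

(3) It suffices to show that the shadow $U_i$ of the $i$-th zig-zag is $\{x:p(x)\geq i\}$. We use \eqref{eq:shadow}. If $p(x)\geq i$, then $S_i\leq x$ and every ball $o\succ x$ has $p(o)>i$, so $x\in U_i$.

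Now suppose $p(x)<i$ and $S_i\leq x$. By symmetry, assume $p(x)=A(x)$, and take a minimizing chain. Then
\[p(x)+l\leq p(o_l)\leq\alpha_S(o_l)=p(x)+l.\]
So $p$ grows by exactly $1$ at each step, and it ends at $\alpha_S(o_l)\geq i$. Hence some ball $o_t\succ x$ is numbered $i$, and $x\notin U_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Psi}]
The claims about the numbering are part (2). By part (3) and \eqref{eq:width}, $\bk_S(u)$ has width $m$ and occupies the rows and columns of $S\cup u$. So each step of $\Psi$ receives a compatible stream, and the result lies in $\widetilde W$.
\end{proof}

\section{Weights}

\subsection{A duality lemma}
Fix a system $(Z_i)$ with $w,u,S,h$ as in Section \ref{sec:systems}, and let $A,B$ be the functions of $(S,u)$. Tightness refers to $h$. Since $h$ is a potential for $u$ and $h\leq\min(\alpha_S,\beta_S)$, we have $h\leq\min(A,B)$. The following observation is essentially \cite[Lemma 14.1]{CPY}.

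\begin{lemma}\label{lem:step}
Let $o$ be an outer corner of $Z_i$, and let $b\neq b'$ be inner corners of $Z_{i+1}$ with $b$ southwest of $b'$. If $b$ is strictly south of $o$ and $b'$ is strictly east of $o$, then $Z_{i+1}$ has an outer corner $o'\succ o$ between $b$ and $b'$.
\end{lemma}
\begin{proof}
Since $o\notin U_{i+1}$, every inner corner of $Z_{i+1}$ is strictly south or strictly east of $o$. So on the way from $b$ to $b'$ there are two consecutive inner corners, the first strictly south of $o$ and the second strictly east of it. Take the outer corner between them.
\end{proof}

\begin{lemma}\label{lem:dual}
For an outer corner $o$ of $Z_i$, the following are equivalent.
\begin{enumerate}
\item $A(o)=i$.
\item There are rows $\row o=a_i<a_{i+1}<\cdots$ such that $a_j$ is a row of $Z_j$ for all $j>i$, and $a_j=\row S_j$ for all large $j$.
\item For all large $j$, every inner corner of $Z_j$ is the end of a tight chain in $w$ that starts on $Z_i$ southwest of $o$.
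\item For some $j$, the northeasternmost inner corner of $Z_j$ is the end of such a chain.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ holds for every cell $o$ with $h(o)=i$.
\end{lemma}
\begin{proof}
$(1)\Rightarrow(2)$. Take a minimizing chain $o=o_0\prec\dots\prec o_l$. The function $h$ grows at each step, and $h(o_l)\leq\alpha_S(o_l)=i+l$. So $o_t$ is an outer corner of $Z_{i+t}$ for $t\geq1$, and $S_{i+l+1}$ is strictly south of $o_l$. Use the rows of $o_0,\dots,o_l,S_{i+l+1},S_{i+l+2},\dots$.

$(2)\Rightarrow(3)$. Let $b'$ be an inner corner of $Z_{t+1}$ with $\row b'\geq a_{t+1}$, where $t\geq i$. Let $b$ be the southernmost inner corner of $Z_t$ strictly north of $b'$. Then $\row b\geq a_t$. Some inner corner of $Z_t$ is $\prec b'$, and $b$ is southwest of it, so $b\prec b'$. For large $j$, every inner corner of $Z_j$ has row at least $a_j$. Start there and repeat this step down to $Z_i$.

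$(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(1)$. Let $b_i\prec\dots\prec b_j$ be the chain. We show by downward induction on $t$ that $A(x)\leq t$ for every outer corner $x$ of $Z_t$ northeast of $b_t$. This suffices because $A\geq h$. For $t=j$ there is no such corner. Let $t<j$. If $S_{t+1}$ is strictly south of $x$, then $A(x)\leq\alpha_S(x)\leq t$. Otherwise the northeasternmost inner corner of $Z_{t+1}$ is north of $x$, hence strictly east of it, while $b_{t+1}$ is strictly south of $x$. Lemma \ref{lem:step} gives an outer corner $x'\succ x$ of $Z_{t+1}$ northeast of $b_{t+1}$. Thus $A(x)<A(x')\leq t+1$.
\end{proof}

\subsection{Inverting one step}\label{sec:inverse}

\begin{proof}[Proof of Proposition \ref{prop:I}]
Take the system of $d^C$. By Lemma \ref{lem:channel}(1) and translation, each $C_i$ starts a tight chain that ends at the northeasternmost inner corner of some zig-zag. So Lemma \ref{lem:dual} gives
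\begin{equation}\label{eq:NE}
A(o)=h(o)\quad\text{for every outer corner $o$ of $Z_i$ northeast of $C_i$.}
\end{equation}
By transposition, $B=h$ at the remaining outer corners. Thus $h=\min(A,B)$ on $u$. By Lemma \ref{lem:back}(2), the backward step rebuilds the same zig-zags.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $S$ be compatible with $u$, with flow equal to the width of $u$. Then the functions of $(S,u)$ satisfy $B-A=\theta(S,\st(u))$ on the southwest channel $D$ of $u$.
\end{lemma}
\begin{proof}
Let $T=\st(u)$, numbered so that $T_i$ lies in the row of the northernmost ball with $d^D=i$. For an integer $k$,
\begin{align*}
\alpha_T+k\leq\alpha_S&\iff i+k\leq\alpha_S(T_i)\text{ for all }i\\
&\iff d^D+k\leq\alpha_S\text{ on }u\iff d^D+k\leq A\text{ on }u,
\end{align*}
where the last step is Lemma \ref{lem:back}(1). Hence $\min(\alpha_S-\alpha_T)$ is the minimum of $A-d^D$ on $u$. By Lemma \ref{lem:channel}(2), this is the value of $A-d^D$ on $D$. In the same way, $\min(\beta_S-\beta_T)$ is the value of $B-d^D$ on $D$. Subtract.
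\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:II}]
Take the system of the backward step, so $h=\min(A,B)$. Number the southwest channel $C$ of $w$ by $h$. Then $h\geq d^C$ on $w$ by Lemma \ref{lem:channel}(2). Suppose that $X=\{b\in w:h(b)>d^C(b)\}$ is nonempty.

The function $h-d^C$ weakly decreases along tight chains, so a tight chain that ends in $X$ lies in $X$. Since $h$ is proper on $w$, such a chain can be prolonged backward forever. Let $F\subseteq X$ be the channel given by Lemma \ref{lem:sw}. A tight chain ending on $F$ extends to a doubly infinite one in $X$, so on each level it is northeast of $F$. Therefore condition (3) of Lemma \ref{lem:dual} fails at every outer corner of $Z_i$ southwest of $F_i$. At these corners $A>h$, and so $B=h<A$.

Since $C$ misses $X$, each $C_i$ is strictly southwest of $F_i$. By Lemma \ref{lem:step}, each outer corner between $C_i$ and $F_i$ is $\prec$ an outer corner between $C_{i+1}$ and $F_{i+1}$. By Lemma \ref{lem:sw}, the outer corners between $C$ and $F$ contain a stream of flow $m$. So $u$ has width $m$, and its southwest channel is southwest of $F$ on each zig-zag. Lemma \ref{lem:gap} now gives $\theta(S,\st(u))<0$, contrary to the hypothesis. Hence $h=d^C$ on $w$.
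\end{proof}

\subsection{The case of two streams}\label{sec:conc}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Take the system of $\bk_S(T)$. The stream $T$ is tight, so we may number it by $h$. Then $Z_i$ has exactly two inner corners, $C_i=(\row T_i,\col S_i)$ and $C'_i=(\row S_i,\col T_i)$. These form the southwest and northeast channels.

Note that $\st(T)=T$. If $\theta(S,T)\geq0$, then $d^C$ agrees with $h$ by Proposition \ref{prop:II}. Conversely, if $d^C$ agrees with $h$, then $A=h\leq B$ on $T$ by \eqref{eq:NE}, so $\theta(S,T)\geq0$ by Lemma \ref{lem:gap}. By transposition, $d^{C'}$ agrees with $h$ if and only if $\theta(S,T)\leq0$. In particular, at least one of $d^C$ and $d^{C'}$ agrees with $h$, and each does so on its own channel. So their difference is constant exactly when both agree with $h$, that is, when $\theta(S,T)=0$.
\end{proof}

\section{Proof of Weyl symmetry}\label{sec:weyl}

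Let $S,T,u,k$ be as in Proposition \ref{prop:III}, and put $S'=S\sh k$ and $T'=T\sh k$. Since $\theta(S,T)=0$, we can number $S$ and $T$ so that
\begin{equation}\label{eq:norm}
\min(\alpha_S-\alpha_T)=\min(\beta_S-\beta_T)=0.
\end{equation}
The same then holds for $S'$ and $T'$. We name the four backward steps and their height functions as follows:
\[
\begin{array}{c|cccc}
\text{step}&v=\bk_T(u)&w=\bk_{S'}(v)&v'=\bk_{T'}(u)&w'=\bk_S(v')\\ \hline
\text{height function}&g&h&g'&h'
\end{array}
\]
By (H4), the mixed second difference of $h+g$ is $\mathbf 1_w-\mathbf 1_u$, and that of $h'+g'$ is $\mathbf 1_{w'}-\mathbf 1_u$. So to prove $w=w'$ it suffices to show that
\begin{equation}\label{eq:sum}
h+g=h'+g'.
\end{equation}

\subsection{Comparing the first steps}
Let $A,B$ be the functions of $(T,u)$. By \eqref{eq:shift}, those of $(T',u)$ are $A$ and $B-k$. Thus
\[g=\min(A,B),\qquad g'=\min(A,B-k).\]
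Put $\delta=g-g'$. It takes values in $[0,k]$ and is a weakly increasing function of $A-B$.

\begin{lemma}\label{lem:cross}
If $x$ is southwest of $y$, then $\delta(x)\geq\delta(y)$.
\end{lemma}
\begin{proof}
Draw a minimizing chain for $A(x)$ as a lattice path from $x$. The path takes unit steps south and east, except that it enters each of $o_1,\dots,o_l$ by a diagonal step from its northwest neighbor. After $o_l$ it runs east forever. Draw a minimizing chain for $B(y)$ in the same way, ending with a ray to the south.

The first path starts southwest of the second and ends up on its northeast side, so they meet. All diagonal steps are parallel, so they meet at a cell. Exchange their tails there. The diagonal steps of the new paths give a chain from $y$ and a chain from $x$, with the same total length as before. The first ends north of the eastward ray, and the second ends west of the southward ray. Hence $A(y)+B(x)\leq A(x)+B(y)$.
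\end{proof}

Let $(Z'_j)$ be the system of $g'$. The systems of $g$ and $g'$ have the same columns and the same outer corners. Lemma \ref{lem:cross} gives $g(y)-g(y^W)\leq g'(y)-g'(y^W)$. So by (H3), each vertical side of $Z'_j$ contains the vertical side of the system of $g$ in the same column. In particular, it contains the ball of $v$ in that column. Thus
\[v_j=\{b\in v:g'(b)=j\}\]
has exactly one ball in each column of $Z'_j$. Also, $g'$ is a potential for $v$. By \eqref{eq:norm}, $g'\leq\min(\alpha_{S'},\beta_{S'})$, so Lemma \ref{lem:back}(3) gives
\begin{equation}\label{eq:below}
g'\leq h.
\end{equation}

Call a ball of $v$ \emph{low} if it is not in $v'$, that is, if it is strictly south of the ball of $v'$ in its column. Call a cell $y$ \emph{exposed} if $\delta(y)<\delta(y^W)$. By (H3), this happens exactly when $y$ lies on a vertical side of some $Z'_j$, strictly north of the ball of $v$ on that side. That ball is then low, and $\delta(y)=\delta(y^W)-1$. A low ball $b$ has $g'(b^N)=g'(b)$ and $g(b^N)=g(b)-1$, so
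\begin{equation}\label{eq:low}
\delta(b^N)=\delta(b)-1.
\end{equation}

\subsection{A key lemma}

\begin{lemma}\label{lem:key}
Every low ball $b$ satisfies $h(b)=g'(b)$.
\end{lemma}
\begin{proof}
Call $b\in v$ \emph{tied} if $h(b)=g'(b)$. If $b\in v_j$ and $b\prec b'$ for a tied ball $b'\in v_{j+1}$, then $b$ is tied, because $j\leq h(b)<h(b')=j+1$ by \eqref{eq:below}. Call $b\in v_j$ \emph{good} if it is tied and so is every low ball of $v_j$ west of it.

\smallskip
\emph{Claim. If $b'\in v_{j+1}$ is good, then so is the easternmost ball $b^*$ of $v_j$ strictly west of $b'$.}

By (H1), $g'((b')^{NW})\geq j$, so some inner corner of $Z'_j$ is $\prec b'$. Hence $b^*$ exists. If $b^*$ is not low, it is an inner corner of $Z'_j$ northeast of that one. Then $b^*\prec b'$, and $b^*$ is tied.

It remains to show that every low ball $b\in v_j$ strictly west of $b'$ is tied. This is clear if $b\prec b'$, so suppose that $b'$ is north of $b$. Let $y$ be the westernmost cell in the row of $b$ with $g'(y)>j$. It is strictly east of $b$ and west of $b'$, with $g'(y^W)=j$ and $g'(y)=j+1$. The cell $y^{NW}$ is east of $b^N$ in the same row. By (H1), Lemma \ref{lem:cross} and \eqref{eq:low},
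\[g(y)\leq g(y^{NW})+1=\delta(y^{NW})+g'(y^{NW})+1\leq\delta(b^N)+j+1=g(b)\leq g(y^W).\]
So $y$ is exposed. The ball $b''$ of $v$ in its column is therefore a low ball of $v_{j+1}$, strictly south of $y$ and west of $b'$. It is tied because $b'$ is good. Since $b\prec b''$, the ball $b$ is tied. This proves the claim.

\smallskip
Now let $b\in v_i$ be low. By \eqref{eq:low}, $\delta(b)>0$. So $g'(b)<A(b)$, and hence $B(b)-k=g'(b)=i$. Apply the transpose of $(1)\Rightarrow(2)$ in Lemma \ref{lem:dual} to the system $(Z'_j)$ and the cell $b$. We obtain columns $\col b=c_i<c_{i+1}<\cdots$, where $c_j$ is a column of $Z'_j$ and $c_j=\col T'_j$ for all large $j$.

The minimum $0$ of $\beta_{S'}-\beta_{T'}$ is attained at a cell of $T'$ and at all its translates. So we can choose a large $j$ with $c_j=\col T'_j$ and $\beta_{S'}(T'_j)=j$. The ball of $v_j$ in column $c_j$ is tied, because $g'\leq h\leq\beta_{S'}$. It is the westernmost ball of $v_j$, so it is good. By the claim and downward induction, each $v_t$ with $i\leq t\leq j$ has a good ball in a column at least $c_t$. The case $t=i$ shows that $b$ is tied.
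\end{proof}

\subsection{Weyl symmetry}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:III}]
Let $y$ be exposed, and let $b$ be the low ball in its column. Since $y^W\prec b$, Lemma \ref{lem:key} and \eqref{eq:below} give
\begin{equation}\label{eq:jump}
h(y^W)<h(b)=g'(b)=g'(y)\leq h(y).
\end{equation}

We claim that $p=h+\delta$ is a potential for $v'$. It has the required periodicity. It weakly increases southward because $h$ and $\delta$ do. It weakly increases eastward by \eqref{eq:jump}, because $\delta$ drops only at exposed cells, and only by $1$. Now let $y\in v'$. Either $y\in v$ or $y$ is exposed, and in both cases $h(y^{NW})<h(y)$. By (H1) and (H2), $g'(y^{NW})=g'(y^N)$ and $g(y^{NW})\leq g(y^N)$, so $\delta(y^{NW})\leq\delta(y^N)\leq\delta(y)$. Hence $p(y^{NW})<p(y)$, which proves the claim.

Next, $p\leq\beta_{S'}+k=\beta_S$. Far enough east in any row, $A\leq B-k$ by \eqref{eq:bounds}, so there $p=h\leq\alpha_S$. Since $p$ weakly increases eastward, $p\leq\alpha_S$ everywhere. Lemma \ref{lem:back}(3) now gives $p\leq h'$, that is,
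\[h+g\leq h'+g'.\]

For the reverse inequality, apply this result to the transposes of $S',T',u$ in place of $S,T,u$. Transposition exchanges $\alpha$ and $\beta$, so \eqref{eq:norm} still holds. Shifting the transposes of $S',T'$ by $k$ gives the transposes of $S,T$ with all numbers lowered by $k$. So the roles of $(g,h,g',h')$ are played by the transposes of $(g',h'-k,g-k,h)$, and the inequality reads $h'+g'\leq h+g$. This proves \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying Proposition \ref{prop:I} at each step gives $\Psi(\Phi(w))=w$.

Let $(S^1,\dots,S^\ell)\in\Omega_{dom}$. Put $w^{\ell+1}=\varnothing$ and $w^i=\bk_{S^i}(w^{i+1})$, so that $w^i$ has width $\lambda_i$. By downward induction, Proposition \ref{prop:II} gives $\st(w^i)=S^i$ and $\fw(w^i)=w^{i+1}$. Its hypothesis holds because, when $\lambda_i=\lambda_{i+1}$, we have $\st(w^{i+1})=S^{i+1}$ and $\theta(S^i,S^{i+1})\geq0$ by \eqref{eq:theta}. Hence $\Phi\Psi$ is the identity on $\Omega_{dom}$.

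Now suppose that two adjacent entries of $\rho-\mathbf s$ in one block are $(a+k,a)$, with $k\geq0$. Let $S,T$ be the streams obtained in these positions by changing the entries to $(a,a)$. Then $\theta(S,T)=0$ by \eqref{eq:theta}. By Proposition \ref{prop:III}, changing $(a+k,a)$ to $(a,a+k)$ does not affect $\Psi$. So $\Psi$ is invariant under all permutations of $\rho-\mathbf s$ within blocks, and
\[\Phi(\Psi(P,Q,\rho))=\Phi(\Psi(P,Q,\rho'))=(P,Q,\rho').\]
This also shows that triples with the same image under $\Psi$ have the same tabloids and the same dominant representative, which completes the description of the fibers. Finally, $\Phi(w)=\Phi\Psi(\Phi(w))$ lies in $\Omega_{dom}$. So $\Phi$ and $\Psi$ are mutually inverse bijections between $\widetilde W$ and $\Omega_{dom}$.
\end{proof}

\end{document}
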